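\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\HD}{\dim_{\mathrm H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sone}{\mathbb S^1}

\title{\textbf{A Short Proof of the Phase Transition\\ for Circle Maps with a Flat Interval}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Palmisano proved that, for a $C^2$ circle map with a flat interval, critical exponent $l>1$ and rotation number of bounded type, the non-wandering set has Hausdorff dimension zero if $l\le 2$ and positive Hausdorff dimension if $l>2$. We give a short, self-contained proof. It includes the transition from degenerate to bounded geometry, due to Graczyk, Jonker, \'Swi\c{a}tek, Tangerman and Veerman, on which the original proof rests. The main tool is a product of slopes that increases along the Farey approximations of the rotation number. The application to Cherry flows follows.
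\end{abstract}

\section{Introduction}

\subsection{Maps with a Flat Interval}
Fix $l>1$. A continuous map $f:\Sone\to\Sone$ of degree one belongs to the class $\mathscr L$, with \emph{critical exponent} $l$, if there is an open arc $U$ such that:
\begin{enumerate}
\item $f$ is constant on $U$;
\item $f$ maps $\Sone\setminus\overline U$ onto its image as a $C^2$ diffeomorphism;
\item near $U$, on each of its two sides, $f(z)=\phi\big(\dist(z,U)^l\big)$, where $\phi$ is a $C^2$ diffeomorphism defined around $0$ which may depend on the side.
\end{enumerate}
We write $\Omega$ for the non-wandering set of $f$.

\subsection{Rotation Number and Combinatorics}
The rotation number $\rho=[0;a_1,a_2,\dots]$ of $f$ is always irrational. It has \emph{bounded type} if $\sup a_n<\infty$. Put $q_0=1$, $q_1=a_1$ and $q_{n+1}=a_{n+1}q_n+q_{n-1}$. Let $\theta_k\in(-\frac12,\frac12)$ represent $k\rho$ modulo $1$, and let $\delta_n=|\theta_{q_n}|$. The numbers $\theta_{q_n}$ alternate in sign, and
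\begin{equation}\label{cf}
\delta_{n-1}=a_{n+1}\delta_n+\delta_{n+1},\qquad
|\theta_k|\ge\delta_n\quad\text{for }0<|k|<q_{n+1}.
\end{equation}
By Poincar\'e's theorem there is a continuous monotone map $h:\Sone\to\mathbb R/\mathbb Z$ of degree one with $h\circ f=h+\rho$ and $h(U)=0$. The formula $\mu(J)=|h(J)|$, for arcs $J$, defines an invariant probability measure. See \cite[Chapter I]{dMvS} for this background.

\subsection{Discussion of Earlier Work}
Graczyk, Jonker, \'Swi\c{a}tek, Tangerman and Veerman \cite{GJSTV} showed that the geometry near $U$ changes when $l$ crosses $2$. For $l\le2$ they assume negative Schwarzian derivative and analyse a nonlinear recursion by means of numerical a priori bounds. For $l>2$ they control a second recursion by products of matrices. Palmisano \cite{P13} removed the assumption on the Schwarzian derivative. Building on \cite{GJSTV}, she then obtained the three theorems below by comparing the gaps of the dynamical partitions. The same recursions are developed in \cite{P15} for rotation numbers of unbounded type, and in \cite{T} for unequal exponents.

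\subsection{Statement of Results}
We give new proofs of the following results of \cite{P13}.

\begin{theo}\label{zero}
Let $f\in\mathscr L$ have rotation number of bounded type and $1<l\le2$. Then $\HD\Omega=0$.
\end{theo}

\begin{theo}\label{positive}
Let $f\in\mathscr L$ have rotation number of bounded type and $l>2$. Then $\HD\Omega>0$.
\end{theo}

\begin{theo}\label{cherry}
Suppose that the saddle of a Cherry field has eigenvalues $\lambda_1>0>\lambda_2$ with $|\lambda_2|>2\lambda_1$, and that the first return map has rotation number of bounded type. Then the Hausdorff dimension of the quasi-minimal set exceeds $1$.
\end{theo}

Here is the idea. Let $x_n$ and $y_n$ be the distances from $U$ to $f^{q_n}(U)$ and to $f^{-q_n}(U)$, and put $W_n=x_{n-1}x_n/y_n^{\,l}$. For every $l>1$ and every $\rho$ of bounded type we show that
\[
W_n\ge c\,\kappa^n\quad\text{with }\kappa>1,\qquad\text{and}\qquad W_{n+1}\le C\,W_n .
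\]
Since $W_n$ is homogeneous of degree $2-l$, the first inequality forces degenerate geometry for $l\le2$, and the second forces bounded geometry for $l>2$. The new ingredient is the identity \eqref{step} behind the first inequality. It replaces the numerical bounds and the nonlinear recursion, and it treats $C^2$ maps directly. Each of the two dimension estimates then takes one application of a cross-ratio inequality.

Several ingredients are known, although we prove them here. Lemma \ref{cri} is a version of \'Swi\c{a}tek's cross-ratio inequality \cite{S}. The shortest interval argument that opens Lemma \ref{apriori} is used for these maps in \cite{GSTV,GJSTV}. So is the device, in Proposition \ref{upper}, of following an interval through $a_{n+1}$ returns. For $l=2$, a quantity comparable to $1/W_n$ is implicit in the recursion of \cite{GJSTV}. The idea of setting an exponential gain from the power law against a bounded error of Denjoy type appears in \cite[Proposition 3.2]{GSTV}.

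\section{Technical Tools}

\subsection{Notation}
We scale the circle so that $\Sone\setminus U=[0,1]$. The letters $c,C$ denote positive constants which may depend on $f$ and may change from line to line. We write $u\asymp v$ if $cv\le u\le Cv$. The level $n$ is always taken sufficiently large. Bounded type is assumed only where it is stated.

As in \cite{GJSTV}, put $\un i=f^i(\overline U)$ for $i\in\mathbb Z$. This is a point if $i>0$ and a closed arc if $i\le0$. Since $h(\un i)=i\rho$, these sets are disjoint and are ordered like an orbit of the rotation. Let $(\un i,\un j)=(\un j,\un i)$ be the component of $\Sone\setminus(\un i\cup\un j)$ of $\mu$-measure $|\theta_{i-j}|$. A square bracket means that the corresponding end set is included. The word \emph{measure} will refer to $\mu$, while $|\cdot|$ denotes length.

The map $f$ sends $(\un i,\un j)$ onto $(\un{i+1},\un{j+1})$. The arc $(\un i,\un j)$ either contains $\un k$ or is disjoint from it, and which of these holds does not change when one integer is added to $i$, $j$ and $k$.

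Put $d_k=|(\un0,\un k)|<1$, $r_n=q_{n+1}-q_n$ and
\[
x_n=d_{q_n},\qquad y_n=d_{-q_n},\qquad w_n=d_{r_n}.
\]
The sets $\un{q_{n+1}}$, $\un{-q_n}$, $\un{r_n}$, $\un{q_{n-1}}$ lie on one side of $U$, in this order. The last two coincide if $a_{n+1}=1$. Thus
\begin{equation}\label{order}
x_{n+1}<y_n<w_n\le x_{n-1}.
\end{equation}

By \eqref{cf}, any $q_{n+1}$ consecutive points of an orbit of the rotation are $\delta_n$-separated. Applying $h$, we obtain the following.

\begin{fact}\label{overlap}
If $T$ is an arc with $\mu(T)\le A\delta_n$, then no point lies in more than $2(A+1)$ of the arcs $f^i(T)$, $0\le i<2q_{n+1}$.
\end{fact}

\subsection{Farey Pairs}\label{farey}
A \emph{Farey pair} is a pair $(p,q)=(q_{n-1}+jq_n,\,q_n)$ with $0\le j<a_{n+1}$. For such a pair $\theta_p$ and $\theta_q$ have opposite signs and $|\theta_p|>|\theta_q|$. The last pair of level $n$ is $(r_n,q_n)$, and $|\theta_{r_n}|=\delta_n+\delta_{n+1}$. We use the classical three distance theorem \cite{Sos} in the following form.

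\begin{fact}\label{three}
Let $(p,q)$ be a Farey pair. Among $p+q$ consecutive points of an orbit of the rotation, two are neighbours exactly when their indices differ by $p$ or by $q$. The gap between them then has length $|\theta_p|$ or $|\theta_q|$, respectively. In particular, $(\un p,\un q)$ contains no $\un k$ with $0<k<p+q$.
\end{fact}

For $1\le i\le p+q$ we divide $T_i=(\un{i-q},\un{i-p})$ into three consecutive arcs,
\begin{equation}\label{triple}
L_i=(\un{i-q},\un i],\qquad M_i=(\un i,\un{i-p-q}),\qquad R_i=[\un{i-p-q},\un{i-p}).
\end{equation}
The map $f$ sends each of these triples to the next. Since $T_{p+q}=(\un p,\un q)$, Fact \ref{three} shows that $T_i$ is disjoint from $U$ for $1\le i<p+q$.

\subsection{Comparison with a Power Map}
Define $P:[0,1]\to[0,1]$ by
\[
P(z)=\frac{z^l}{z^l+(1-z)^l},\qquad\text{so that}\qquad
P'(z)=\frac{l\,z^{l-1}(1-z)^{l-1}}{(z^l+(1-z)^l)^2}.
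\]
In the M\"obius coordinate $t=z/(1-z)$ this is the map $t\mapsto t^l$. Hence $P$ has negative Schwarzian derivative. By the definition of $\mathscr L$, the function $\psi=\log(f'/P')$ extends to a $C^1$ function on $[0,1]$. Cauchy's mean value theorem gives, for every arc $J\subset[0,1]$,
\begin{equation}\label{mvt}
|f(J)|=e^{\psi(\xi)}\,|P(J)|\quad\text{for some }\xi\in J.
\end{equation}

Since $f'\asymp\dist(\cdot,U)^{l-1}$, we have $|f(J)|\asymp|J|\,D(J)^{l-1}$, where $D(J)=\sup_J\dist(\cdot,U)$. In particular $|f(J)|\asymp|J|^l$ when $J$ is adjacent to $U$. For arcs $I\subset J\subset[0,1]$ we have $|I|/2\le D(I)\le D(J)\le D(I)+|J|$, and therefore
\begin{equation}\label{qs}
c\left(\frac{|I|}{|J|}\right)^{l}\le\frac{|f(I)|}{|f(J)|}\le C\,\frac{|I|}{|J|}.
\end{equation}

\subsection{The Cross-Ratio Inequality}
A \emph{triple} consists of three consecutive arcs $L,M,R$, in either orientation, with $|M|>0$. If $T$ is their union, the cross-ratio of the triple is
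\[
\chi=\frac{|L|\,|R|}{|M|\,|T|},\qquad\text{and}\qquad
1+\chi=\frac{|L\cup M|\,|M\cup R|}{|M|\,|T|}.
\]
With $u=|L|/|M|$ and $v=|R|/|M|$ we have $\chi=uv/(1+u+v)$, so
\begin{equation}\label{min}
\tfrac13\min(u,v,uv)\le\chi\le\min(u,v,uv).
\end{equation}
A diffeomorphism with negative Schwarzian derivative does not increase $\chi$ \cite[Section IV.1]{dMvS}. Thus $P$ does not increase $\chi$ on $[0,1]$.

\begin{lemma}\label{cri}
Let $(L,M,R)$ be a triple with $\mu(T)\le A\delta_n<1$, and let $0\le k\le2q_{n+1}$. Suppose that $f^i(M)$ is disjoint from $U$ for $0\le i<k$. Let $(L',M',R')$ be the image of the triple under $f^k$, and let $\chi'$ be its cross-ratio. Then:
\begin{enumerate}
\item[(a)] $\chi'\le C\max(\chi,\chi^B)$;
\item[(b)] if $|L'|,|R'|\ge\varepsilon|M'|$, then $|L|,|R|\ge c|M|$;
\item[(c)] if $|L'|\ge\varepsilon|M'|$, then $\dfrac{|R'|}{|M'\cup R'|}\le C\,\dfrac{|R|}{|M\cup R|}$.
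\end{enumerate}
The constants $B\ge1$, $c$ and $C$ depend only on $f$, $A$ and, in (b) and (c), on $\varepsilon>0$.
\end{lemma}

\begin{proof}
Put $\Phi(s)=\max(s,s^l)$. We first show that $\chi'\le C\Phi(\chi)$ when $k=1$. The ratios $u',v'$ of the image satisfy $u'\le C\Phi(u)$ and $v'\le C\Phi(v)$. Indeed, if $L$ does not contain $U$, apply \eqref{qs} to $L\setminus U$ and to $M$ inside their union. If $L\supset U$, then $|L'|\le C|L|^l$ trivially, while $|M'|\ge c|M|^l$. The same holds for $R$. Now assume, by symmetry, that $u\le v$, and use \eqref{min}. If $v\le1$, then $\chi'\le u'v'\le Cuv\le C\chi$. If $v\ge1$, then $\chi'\le u'\le C\Phi(u)\le C\Phi(\chi)$.

For general $k$ we use this bound at the steps where $f^i(T)$ meets $U$. At such a step $f^i(T)$ contains an endpoint of $U$, so by Fact \ref{overlap} there are boundedly many of them. At any other step, \eqref{mvt} and the property of $P$ show that the cross-ratio is multiplied by at most $\exp(C|f^i(T)|)$. By Fact \ref{overlap} the product of these factors is bounded. This proves (a), and (b) follows from (a) and \eqref{min}.

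In (c) we may assume $|R|\le|M|$, so that $\chi\le|R|/|M|\le1$. Then
\[
\frac{\varepsilon}{1+\varepsilon}\cdot\frac{|R'|}{|M'\cup R'|}
\le\frac{|L'|\,|R'|}{|L'\cup M'|\,|M'\cup R'|}\le\chi'\le C\chi\le 2C\,\frac{|R|}{|M\cup R|}.\qedhere
\]
\end{proof}

In Sections \ref{scalings} and \ref{seczero} the lemma is always used with $A=5$.

\section{Scalings near the Flat Interval}\label{scalings}
The geometry near $U$ is measured by the scalings $\tau_n=x_n/x_{n-2}$. By \eqref{order}, $\tau_{n+1}<y_n/w_n$. In this section we prove the dichotomy of \cite{GJSTV,P13,P15} in the following form.

\begin{theo}\label{geometry}
Let $f\in\mathscr L$.
\begin{enumerate}
\item If $1<l\le2$, then $y_n/w_n$, and hence $\tau_n$, tends to zero at least exponentially fast.
\item If $l>2$ and $\rho$ has bounded type, then $x_n\ge c\,x_{n-1}$, and hence $\inf\tau_n>0$.
\end{enumerate}
\end{theo}

\subsection{A Priori Bounds}

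\begin{lemma}\label{apriori}
Let $(p,q)=(r_n,q_n)$. Then:
\begin{enumerate}
\item[(a)] $w_{n-1}\ge(1+c)\,x_n$;
\item[(b)] $d_{-p}\le C\,d_q$ and $d_{-p}\le(1-c)\,d_{q-p}$;
\item[(c)] $y_n\le Cx_n$ and $x_n\le Cw_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_i=(\un i,\un{i+q})$. By \eqref{cf}, $J_i$ is disjoint from $U$ for $|i|<q_{n+1}=p+q$. Consider the triples
\[
(\un{i+p},\un i],\qquad J_i,\qquad[\un{i+q},\un{i+q-p}),
\]
which have total measure less than $5\delta_n$. The first arc contains $J_{i+p}$ and $J_{i-q}$. The third contains $J_{i+q}$ and $J_{i-p}$.

Let $J_m$ be the shortest of $J_1,\dots,J_{p+q}$. One of the indices $m+p$, $m-q$ lies in $[1,p+q]$, and so does one of $m+q$, $m-p$. Hence for $i=m$ both outer arcs are at least as long as $J_m$. By Lemma \ref{cri}(b), for $1-q\le i\le1$ both outer arcs have length at least $c|J_i|$. We use the first arc for $i=1$, the third for $i=1-q$, and the third for $i=0$. As $|(\un1,\un{1+k})|\asymp d_k^{\,l}$, these give respectively
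\begin{equation}\label{short}
d_q\le C\,d_p,\qquad d_{-q}\le C\,d_{-p},\qquad d_{q-p}\ge(1+c)\,d_q .
\end{equation}
The sets $\un{q-p}$ and $\un{r_{n-1}}$ lie on the same side of $U$. Either they coincide or the first is closer to $U$, because $2\delta_n+\delta_{n+1}\le\delta_n+\delta_{n-1}$. So $w_{n-1}\ge d_{q-p}$, and (a) follows.

Now take the triples \eqref{triple}. We have $|M_{p+q}|=x_{n+1}$, $|L_{p+q}|=w_n-x_{n+1}$ and $R_{p+q}\supset U$. By (a) at level $n+1$, Lemma \ref{cri}(b) applies to $(L_q,M_q,R_q)$ and $f^p$. It gives $|L_q|,|R_q|\ge c|M_q|$, where
\[
|L_q|=d_q,\qquad|M_q|=d_{-p}-d_q,\qquad|R_q|=d_{q-p}-d_{-p}.
\]
The bound on $L_q$ gives $d_{-p}\le Cd_q$. The bound on $R_q$ gives $|R_q|\ge c(d_{q-p}-d_q)$, which is at least $c\,d_{q-p}$ by \eqref{short}. This proves (b). Part (c) follows from (b) and the first two inequalities of \eqref{short}.
\end{proof}

\subsection{A Monotone Quantity}

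\begin{prop}\label{lower}
There is $\kappa>1$ such that $w_nx_n\ge c\,\kappa^n\,y_n^{\,l}$.
\end{prop}

\begin{proof}
For $g\in\{f,P\}$ and an arc $J\subset[0,1]$, let $g[J]=|g(J)|/|J|$ be the slope of $g$ on $J$. We write $g[i,j]$ when $J=(\un i,\un j)$. For a Farey pair $(p,q)$, taken in either order, set
\[
V_g(p,q)=\frac{\displaystyle\prod_{i=1}^{p-1}g[i,i-p]\ \prod_{i=1}^{q-1}g[i,i-q]}
{\displaystyle\prod_{i=1}^{p+q-1}g[i-q,i-p]} .
\]
This expression is symmetric in $p$ and $q$. The arcs in the denominator are $T_1,\dots,T_{p+q-1}$, and those in the numerator satisfy
\begin{equation}\label{match}
(\un i,\un{i-q})\subset T_i\quad(1\le i<q),\qquad
(\un i,\un{i-p})\subset T_{q+i}\quad(1\le i<p).
\end{equation}
So they all lie in $[0,1]$.

\medskip
\emph{Step 1: $V_P$ increases.} We claim that
\begin{equation}\label{step}
\frac{V_P(p+q,q)}{V_P(p,q)}=\prod_{i=1}^{p+q-1}\frac{P[M_i]\,P[T_i]}{P[L_i\cup M_i]\,P[M_i\cup R_i]} .
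\end{equation}
The products of $P[i,i-q]$ cancel. The factors $P[M_i]$ come from the numerator of $V_P(p+q,q)$, and the factors $P[T_i]$ from the denominator of $V_P(p,q)$. The denominator of $V_P(p+q,q)$ is the product of $P[i-q,i-p-q]$ over $1\le i<p+2q$. Its first $p+q-1$ factors are the $P[L_i\cup M_i]$. Its last $q$ factors are $P[j,j-p]=P[M_j\cup R_j]$ for $p\le j<p+q$. The numerator of $V_P(p,q)$ supplies the same factors for $1\le j<p$. This proves \eqref{step}.

The $i$-th factor in \eqref{step} equals $(1+\chi)/(1+\chi')$, where $\chi$ and $\chi'$ are the cross-ratios of $(L_i,M_i,R_i)$ and of its image under $P$. So every factor is at least $1$.

\medskip
\emph{Step 2: there is a definite gain at each level.} Let $(p,q)=(r_n,q_n)$ and consider the factor $i=q$. The arc $T_q$ is adjacent to $U$. Since $P(1-z)=1-P(z)$, we may assume that the endpoints of the triple are $0<d_q<d_{-p}<d_{q-p}$. In the coordinate $t=z/(1-z)$ they become $0<t_1<t_2<t_3$. Lemma \ref{apriori}(b) gives
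\[
\frac{t_1}{t_2}\ge\frac{d_q}{d_{-p}}\,(1-d_{-p})\ge c,\qquad
\frac{t_2}{t_3}\le\frac{d_{-p}}{d_{q-p}}\le1-c,\qquad\text{so}\qquad
\frac{t_1}{t_2}-\frac{t_1}{t_3}\ge c .
\]
Cross-ratios are M\"obius invariant, so $1+\chi=(1-t_1/t_3)/(1-t_1/t_2)$, and the factor equals
\[
\frac{\gamma(t_1/t_2)}{\gamma(t_1/t_3)},\qquad\text{where }\gamma(s)=\frac{1-s^l}{1-s}.
\]
Since $l>1$, the function $\gamma$ extends to a positive, continuous, strictly increasing function on $[0,1]$. Hence the factor is at least some $\kappa>1$ independent of $n$.

One passes from $(r_n,q_n)$ to $(r_{n+1},q_{n+1})$ by this step, an exchange of the two entries, and $a_{n+2}-1$ further steps \eqref{step}. Therefore $V_P(r_n,q_n)\ge c\kappa^n$.

\medskip
\emph{Step 3: from $P$ to $f$.} Keep $(p,q)=(r_n,q_n)$. In \eqref{match} the arcs of the numerator are matched one to one with the arcs $T_i$, $i\ne q$. By \eqref{mvt} and Fact \ref{overlap},
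\[
\left|\log\frac{V_f(p,q)}{V_P(p,q)}\right|\le\max|\psi|+\max|\psi'|\sum_{i=1}^{p+q-1}|T_i|\le C .
\]
For $g=f$ each of the three products telescopes. With $Y_k=|(\un1,\un{1-k})|\asymp d_{-k}^{\,l}$ we obtain
\[
c\kappa^n\le V_f(p,q)=\frac{d_p}{Y_p}\cdot\frac{d_q}{Y_q}\cdot\frac{Y_p+Y_q}{|(\un p,\un q)|}
\le\frac{w_nx_n}{|U|}\left(\frac1{Y_p}+\frac1{Y_q}\right)\le C\,\frac{w_nx_n}{y_n^{\,l}} .
\]
The last inequality uses $d_{-q}\le Cd_{-p}$ from \eqref{short}.
\end{proof}

\subsection{An Inequality in the Opposite Direction}

\begin{prop}\label{upper}
If $\rho$ has bounded type, then $\dfrac{x_{n+1}}{x_{n-1}}\le C\left(\dfrac{y_{n+1}}{y_n}\right)^{l}$.
\end{prop}

\begin{proof}
Write $q=q_n$ and $a=a_{n+1}$. For $0\le j\le a$ put
\[
E_j=(\un0,\un{jq-q_{n+1}}),\qquad F_j=(\un{jq},\un{jq-q_{n+1}})\subset E_j,\qquad\beta_j=\frac{|F_j|}{|E_j|}.
\]
For $0\le j<a$, the iterate $f^{q-1}$ maps the triple
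\[
\un{1-q},\ \ (\un{1-q},\un{1+jq}],\ \ f(F_j)\qquad\text{to}\qquad
\un0,\ \ (\un0,\un{(j+1)q}],\ \ F_{j+1}.
\]
The total measure is at most $\delta_{n-1}$. By \eqref{cf} the middle arc of the image contains no $\un k$ with $0<k<q$, so the earlier middle arcs avoid $U$. The first arc of the image has length $|U|$. Lemma \ref{cri}(c), at level $n-1$, gives
\[
\beta_{j+1}\le C\,\frac{|f(F_j)|}{|(\un{1-q},\un1)|+|f(E_j)|}.
\]
For $j=0$ this yields $\beta_1\le C(y_{n+1}/y_n)^l$. For $j\ge1$ it yields $\beta_{j+1}\le C\beta_j$, by \eqref{qs}. As $a$ is bounded, $\beta_a\le C(y_{n+1}/y_n)^l$.

Next, $f^{q_{n-1}}$ maps the triple
\[
(\un{-q_{n-2}},\un0],\ \ (\un0,\un{aq}],\ \ F_a\qquad\text{to}\qquad
(\un{r_{n-2}},\un{q_{n-1}}],\ \ (\un{q_{n-1}},\un{q_{n+1}}],\ \ (\un{q_{n+1}},\un0).
\]
The total measure is less than $2\delta_{n-2}$, and again the middle arc of the image contains no $\un k$ with $0<k<q$. That arc is shorter than $x_{n-1}$, while the first arc has length $w_{n-2}-x_{n-1}\ge cx_{n-1}$ by Lemma \ref{apriori}(a). Lemma \ref{cri}(c), at level $n-2$, gives $x_{n+1}/x_{n-1}\le C\beta_a$.
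\end{proof}

\subsection{Proof of Theorem \ref{geometry}}
Let $l\le2$. Since $y_n<1$, Proposition \ref{lower} and Lemma \ref{apriori}(c) give
\[
y_n^2\le y_n^{\,l}\le C\kappa^{-n}w_nx_n\le C\kappa^{-n}w_n^2 ,
\]
which is the first claim.

Let $l>2$ and let $\rho$ have bounded type. Put $Q_n=x_{n-1}x_n/y_n^2$. Proposition \ref{upper} says that $Q_{n+1}\le CQ_n(y_{n+1}/y_n)^{l-2}$. Lemma \ref{apriori}(c) and \eqref{order} give $x_{n+2}\le Cx_{n+1}$ and $x_{n+1}<y_n$. These two observations yield, respectively,
\[
Q_{n+2}\le C\,Q_n\left(\frac{y_{n+2}}{y_n}\right)^{l-2}\qquad\text{and}\qquad
Q_{n+2}\le C\left(\frac{y_n}{y_{n+2}}\right)^{2}.
\]
Multiplying the first inequality by the power $(l-2)/2$ of the second, we get
\[
Q_{n+2}^{\,l/2}\le C\,Q_n .
\]
Since $l/2>1$, the sequence $Q_n$ is bounded. By Lemma \ref{apriori}(c), so is $x_{n-1}/x_n=Q_n(y_n/x_n)^2$. \qed

\section{Proof of Theorem \ref{zero}}\label{seczero}
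Remove the arcs $\un{-j}$, $0\le j<q_n$, from the circle, and let $G_n$ be the greatest length of the $q_n$ remaining gaps. The sequence $G_n$ is non-increasing. Interior points of the removed arcs are wandering, so the closures of the gaps cover $\Omega$.

The arc $(\un0,\un{r_n})$ contains no $\un k$ with $-q_n<k<q_{n+1}$. For $k>0$ this is Fact \ref{three}. For $k<0$ it follows from \eqref{cf}, since $|\theta_{r_n}|\le\delta_{n-1}$. Consequently, for $0\le i<q_{n+1}$, the arc $(\un{-i},\un{r_n-i})$ lies in a single gap. In particular it avoids $U$ and has length at most $G_n$.

For these $i$ consider the triple
\[
\un{-i},\qquad I_i^n=(\un{-i},\un{-i-q_n}),\qquad[\un{-i-q_n},\un{r_n-i}).
\]
Its total measure is less than $2\delta_n$, and by \eqref{min} its cross-ratio is at most $G_n/|I_i^n|$. Its image under $f^i$ has cross-ratio
\[
\frac{|U|\,(w_n-y_n)}{y_n\,(|U|+w_n)},
\]
which grows at least exponentially by Theorem \ref{geometry}. By Lemma \ref{cri}(a) there is $\lambda<1$ such that
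\[
|I_i^n|\le C\lambda^nG_n\qquad(0\le i<q_{n+1}).
\]

Apply Fact \ref{three} to the pair $(q_n,q_{n+1})$. The gaps between the arcs $\un{-j}$, $0\le j<q_n+q_{n+1}$, are the $I_i^n$ with $0\le i<q_{n+1}$ and the $I_i^{n+1}$ with $0\le i<q_n$. Since $q_{n+2}\ge q_n+q_{n+1}$, it follows that $G_{n+2}\le C\lambda^nG_n$. Hence $G_n\le Ce^{-cn^2}$.

For bounded type, $q_n\le C^n$. So $q_nG_n^{\,s}\to0$ for every $s>0$, and $\HD\Omega=0$. \qed

\medskip
Bounded type entered only in the last paragraph, where $\log q_n=o(n^2)$ is enough. The conclusion therefore also holds for Lebesgue almost every rotation number.

\section{Proof of Theorem \ref{positive}}
We show that the semiconjugacy $h$ is H\"older continuous. Let $m_n$ be the least length of the arcs $(\un i,\un{i+q_n})$, $1\le i\le q_{n+1}$. By Fact \ref{three} for $(r_n,q_n)$, the points $i\rho$, $1\le i\le q_{n+1}$, leave gaps shorter than $2\delta_n$. So every arc $J$ of measure at least $3\delta_n$ contains one of these arcs:
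\begin{equation}\label{mass}
\mu(J)\ge3\delta_n\quad\Longrightarrow\quad|J|\ge m_n .
\end{equation}

Consider the triple
\[
L=(\un{q_{n-5}},\un0],\qquad M=(\un0,\un{q_n}),\qquad R=[\un{q_n},\un{q_{n-4}}).
\]
Its cross-ratio is at most $x_{n-4}/x_n$, which is bounded by Theorem \ref{geometry}. Its total measure is at most $A\delta_n$ for a fixed $A$, because $\rho$ has bounded type. By \eqref{cf}, the arcs $f^j(M)$, $0\le j<q_{n+1}$, avoid $U$. Also $\delta_{n-4}\ge3\delta_{n-1}+2\delta_n$, so $L$ and $R$ have measure at least $3\delta_{n-1}$.

Choose $1\le i\le q_{n+1}$ with $|f^i(M)|=m_n$. By \eqref{mass}, both $f^i(L)$ and $f^i(R)$ have length at least $m_{n-1}$. By Lemma \ref{cri}(a), the image triple has bounded cross-ratio. So \eqref{min} gives $m_{n-1}\le Cm_n$. Hence $m_n\ge c\lambda^n$ for some $\lambda\in(0,1)$.

Define $\alpha>0$ by $\lambda^\alpha=2^{-1/2}$. By \eqref{cf}, $\delta_{n+2}\le\delta_n/2$. If $3\delta_n\le\mu(J)<3\delta_{n-1}$ with $n$ large, then
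\[
\mu(J)\le C\,2^{-n/2}\le C\,m_n^\alpha\le C\,|J|^\alpha .
\]
Arcs of larger measure have length bounded below, by \eqref{mass}. So $\mu(J)\le C|J|^\alpha$ for every arc $J$. The measure $\mu$ is invariant, so $\mu(\Omega)=1$. Every cover of $\Omega$ by arcs $J_k$ therefore satisfies $\sum_k|J_k|^\alpha\ge1/C$, and $\HD\Omega\ge\alpha>0$. \qed

\section{Application: Cherry Flows}

\subsection{Definitions and the First Return Map}
A \emph{Cherry field} is a $C^\infty$ vector field on the two-torus which has no closed orbit and whose only zeros are a hyperbolic sink and a hyperbolic saddle. Its \emph{quasi-minimal set} $\Lambda$ is the closure of a non-trivial recurrent orbit.

We use the classical reduction to a circle map, exactly as it is used in \cite{P13}; see \cite{MSMM,ABZ}. Take a field as in Theorem \ref{cherry}. It has a smooth closed transversal $\Sigma$. The points of $\Sigma$ that never return form an arc, over which the first return map extends continuously as a constant. In a suitable coordinate on $\Sigma$ the extended map belongs to $\mathscr L$, with $l=|\lambda_2|/\lambda_1$, and its non-wandering set is $\Omega=\Lambda\cap\Sigma$.

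\subsection{Proof of Theorem \ref{cherry}}
Here $l>2$, so $\HD\Omega>0$ by Theorem \ref{positive}. For small $\varepsilon>0$ the flow embeds $\Sigma\times[0,\varepsilon]$ diffeomorphically in the torus. It sends $\Omega\times[0,\varepsilon]$ into the invariant set $\Lambda$. Non-empty Borel sets satisfy $\HD(E\times F)\ge\HD E+\HD F$ \cite[Theorem 8.10]{M}. Hence $\HD\Lambda\ge\HD\Omega+1>1$. \qed

\end{document}
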